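\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\M}{{\mathcal{M}}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Mo}{{\mathcal{M}}^{\circ}}
\newcommand{\X}{{\mathcal{X}}}
\newcommand{\Oo}{{\mathcal{O}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Aa}{{\mathbb{A}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\tensor}{\otimes}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title[Effective Cones of Universal Moduli Spaces]
{The Effective Cone of the Universal Moduli Space of Vector Bundles
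is not Polyhedral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

In this paper we bound, from above and from below, the order to which a
generalized theta function on the universal moduli space of vector bundles
can vanish when the curve acquires a node. We deduce that the
pseudo-effective cone of the compactified universal moduli space is not
polyhedral, for every rank, every degree and every genus $g\geq3$.

Degenerations of moduli spaces of bundles along a one-parameter family of
curves are well understood. Nagaraj and Seshadri \cite{NS} extended
Gieseker's degeneration to higher rank. Kausz \cite{K1} constructed the
corresponding stack, showed that its special fibre has normal crossings,
and described the normalization of that fibre. In \cite{K2} he used this
description to decompose the space of generalized theta functions.
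Compactifications over the whole moduli space of stable curves are due to
Caporaso \cite{Ca} in rank one, to Pandharipande \cite{Pa} by means of
torsion-free sheaves, and to Schmitt \cite{Sch} by means of Gieseker bundles.

Over a fixed stable curve the ring of generalized theta functions is
finitely generated (\cite{BeG}), and the Picard groups of the universal
spaces are finitely generated as well (\cite{Ko}, \cite{Fr}). One may
therefore hope that their effective divisors are governed by finitely
many inequalities, at least in small genus. We show that this is never so.
The obstruction comes from a single boundary divisor, the one formed by
the bundles on irreducible curves with one node.

The precise statements are as follows. Let $\Mo$ be the stack of complex
curves of genus $g\geq 3$ which are either smooth or irreducible with one
node. Let $U^\circ(r,d)$ be the coarse space of pairs $(C,E)$, where
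$C\in\Mo$ and $E$ is a stable vector bundle of rank $r$ and degree $d$.
Let $SU^\circ(r)\subset U^\circ(r,0)$ be the locus where $\det E$ is trivial.
By a {\em compactification} of one of these spaces we mean a normal
$\Q$-factorial projective variety which contains it as an open subset,
possibly after removal of a closed subset of codimension at least two.
Desingularizations of the spaces of \cite{Ca}, \cite{Pa} and \cite{Sch}
are examples.

\begin{theorem}
\label{main}
Let $X$ be a compactification of $U^\circ(r,d)$, with $r\geq1$ and
$d\in\Z$, or of $SU^\circ(r)$, with $r\geq2$. Then the pseudo-effective
cone of $X$ is not polyhedral. In particular $X$ is not a Mori dream space.
\end{theorem}

This follows from a quantitative result on $SU^\circ(r)$ for $r\geq2$ and
on $U^\circ(1,d)$ for $r=1$. Put $e=r^2-1$ in the first case and $e=1$ in
the second. Let $\Theta$ be the normalized theta class
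(cf.\ section \ref{notation}), $\lambda$ the Hodge class and $\delta_0$
the class of the nodal divisor. For $\alpha>0$ let $b(\alpha)$ be the
supremum of all $b$ such that $\Theta+\alpha\lambda-b\delta_0$ lies in the
effective cone. Let $s_0>0$ be the least number such that
$s_0\lambda-\delta_0$ is pseudo-effective on the moduli space of stable curves.

\begin{theorem}
\label{order}
Let $n=3g-3$.
\begin{enumerate}
\item
The class $\Theta+\alpha\lambda$ lies in the effective cone if and only
if $\alpha>0$.
\item
For all $\alpha>0$ we have
$$
\sqrt{\alpha/s_0}\ \leq\ \sqrt{b(\alpha)}\ \leq\ \sqrt{\alpha/s_0}+\sqrt{r/8}\quad.
$$
\item
There is a constant $C>0$ such that for $0<\alpha\leq1$ we have
$$
C^{-1}\alpha^{2n/(2n+e)}\ \leq\ b(\alpha)\ \leq\ C\alpha^{2/(2+e)}\quad.
$$
\end{enumerate}
\end{theorem}

By (3) the function $b$ tends to zero with $\alpha$, but with infinite
slope. This is the source of Theorem \ref{main}. Part (2) settles the
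behaviour in large genus in terms of $s_0$. Bakker and Grushevsky
\cite{BaG} have recently shown that the effective slope of the moduli space of
curves has order $(\log g)^{-2}$. Hence $s_0=O((\log g)^{-2})$, and for
fixed $r$ and $\alpha$ we obtain $b(\alpha)=(1+O(1/\log g))\,\alpha/s_0$.

Non-polyhedral pseudo-effective cones are known for moduli spaces of
pointed curves, by work of Mullane \cite{Mu} and of Castravet, Laface,
Tevelev and Ugaglia \cite{CLTU}. Closest to our argument is the abelian
theory of Jacobi forms. Burgos Gil, Kramer and K\"uhn \cite{BKK}
analysed the boundary singularities of their invariant metric, and Botero,
Burgos Gil, Holmes and de Jong \cite{BBHJ} used such singularities to
prove that rings of Siegel--Jacobi forms are not finitely generated.
In higher rank, the conformal weights in the factorization rule take the
place of the quadratic exponents of a theta series. That a unitary flat
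bundle gives a class which is pseudo-effective but not effective goes
back to an example of Mumford. Our lower bound counts conditions along
the boundary, in the manner of Tai \cite{Tai} and of \cite{BaG}.

The paper is organized as follows. Section \ref{flat} collects the known
results on the bundles of theta functions which we need. In section
\ref{koecher} we prove a Koecher principle: each factorization component
of a global theta function vanishes at least to the order given by its
conformal weight. In section \ref{mult} we study the determinant of
multiplication by a theta function, which gives the upper bounds.
In section \ref{exist} we obtain the lower bound in (3). The point there is
that, by the Koecher principle, conditions have to be imposed only on the few
components of small conformal weight. The theorems are proved in section
\ref{cones}.

A remark on what is not proved: the two exponents in (3) differ, and I do
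not know the true order of $b(\alpha)$ at zero. Nor do we determine the whole
cone, which would include determining $s_0$.

\section{Notation}
\label{notation}

\begin{itemize}
\item
The ground field is $\mathbb{C}$. We fix $g\geq3$ and put $n=3g-3$.
The stacks of smooth and of stable curves of genus $g$ are denoted by $\M$
and $\Mb$, so that $\M\subset\Mo\subset\Mb$.
\item
For $r\geq2$ let $\pi:\X\to\Mo$ be the stack of rank $r$ vector bundles
with trivialized determinant. Let $\Theta$ be the inverse of the
determinant of cohomology, normalized to be trivial along the trivial
bundle. A {\em level} is a positive integer. We put $e=r^2-1$ and $h=r$.
\item
For $r=1$ we fix $d$ and let $\pi:\X\to\Mo$ be the relative Picard scheme
of degree $d$. On $\Pic^0$ there is the symmetric theta class, trivial
along the zero section. Let $\Theta$ be $(2g-2)^{-2}$ times its pull-back
by $L\mapsto L^{2g-2}\tensor\omega^{-d}$. A {\em level} is a positive
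multiple of $2(2g-2)^2$. We put $e=1$ and $h=0$.
\item
In both cases $\pi$ is smooth with irreducible fibres, and
$\Theta,\lambda,\delta_0$ form a basis of $\Pic(\X)_\Q$
(cf.\ \cite{AC}, \cite{DN}, \cite{Ko}).
\item
For $r\geq2$ let $P$ be the weight lattice of $\mathfrak{sl}_r$, with
roots of square length $2$. Let $\rho$ be half the sum of the positive
roots and $A$ the closed fundamental alcove. For $r=1$ let $P=\Z$,
$\rho=0$ and $A=(-\frac12,\frac12]$. In both cases
$|\theta|^2\leq r/4$ for $\theta\in A$. For a level $k$ we put
$$
P_k=P\cap kA\ ,\qquad
\Delta_k(\mu)=\frac{|\mu+\rho|^2-|\rho|^2}{2(k+h)}\ ,\qquad
c_k=\frac{ek}{k+h}\quad.
$$
\item
We put $V_k=\pi_*\Theta^k$ and $J_{k,a}=H^0(\M,V_k\tensor\lambda^a)$.
The order of a section $s$ along $\delta_0$ is denoted by $\ord(s)$. It
is the same whether it is computed on $\Mo$ or on $\X$.
\item
Let $L_i$ be line bundles and $t_i\in\R$. A {\em potential} for
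$\sum t_iL_i$ associates to local generators $\epsilon_i$ of the $L_i$ a
plurisubharmonic function $\varphi\not\equiv-\infty$, in such a way that
$\varphi$ changes by $-\sum t_i\log|u_i|$ when $\epsilon_i$ is replaced by
$u_i\epsilon_i$. It defines a closed positive current in the class
$\sum t_iL_i$.
\item
The letter $C$ also stands for positive constants which depend only on $g$,
$r$ and $d$.
\end{itemize}

\section{The bundles of theta functions}
\label{flat}

\begin{proposition}
\label{known}
The sheaf $V_k$ is locally free on $\Mo$. Let $R_k$ be its rank.
\begin{enumerate}
\item
Over $\M$ the formal twist $V_k\tensor\lambda^{c_k/2}$ is unitary flat.
That is, each local generator $\epsilon$ of $\lambda$ determines a flat
hermitian metric $|\cdot|_\epsilon$ on $V_k$, and
$|\cdot|_{u\epsilon}=|u|^{c_k/2}|\cdot|_\epsilon$.
\item
Near a point of $\Mo\setminus\M$ there are an equation $q$ of $\delta_0$,
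a generator $\epsilon$ of $\lambda$ and a holomorphic frame $(f_i)$ of
$V_k$ with the following property. Each $f_i$ has a {\em type} $\mu_i\in P_k$,
and the multivalued sections $q^{\Delta_k(\mu_i)}f_i$ are horizontal.
\end{enumerate}
\end{proposition}

This is known. Since we need the explicit form of the frames, we recall
their construction together with the references.

\begin{construction}
\label{sewing}
Let $r\geq2$. By \cite{BL} and \cite{BF} (cf.\ also \cite{BeG}), $V_k$ is
the bundle of conformal blocks of \cite{TUY}. Let $L_k(\mu)$ be the
integrable module of level $k$ and highest weight $\mu\in P_k$, graded
by depth. After the choice of an auxiliary point $x$ on the curve, the
sections of $V_k$ are linear forms on $L_k(0)$. The product
$V_m\tensor V_k\to V_{m+k}$ is the restriction to
$L_{m+k}(0)\subset L_m(0)\tensor L_k(0)$ (cf.\ \cite{Ma}).

Write the curves near $\delta_0$ as plumbings, with parameter $q$, of
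curves $\tilde C$ of genus $g-1$ at two points $p_1,p_2$. A {\em block of
type $\mu$} is a linear form $u$ on
$L_k(0)\tensor L_k(\mu)\tensor L_k(\mu^*)$ which is invariant under the
$\mathfrak{sl}_r$-valued functions on $\tilde C\setminus\{x,p_1,p_2\}$.
Let $\gamma_j$ be the identity element of the depth $j$ parts of
$L_k(\mu)$ and $L_k(\mu^*)$, which are dual to each other, and put
$$
\sigma(u)(v)=\sum_{j\geq0}q^j\,u(v\tensor\gamma_j)\quad.
$$
By the sewing theorem (\cite{TUY}, \S6; cf.\ \cite{Lo2}), bases of the
blocks of all types give a frame $f_i=\sigma(u_i)$ of $V_k$.
For suitable $u_i$ the sections $q^{\Delta_k(\mu_i)}f_i$ are horizontal
for the projectively flat logarithmic connection of $V_k$.
The series converge because the connection has regular singularities.

The projective monodromy is unitary by \cite{AU} and \cite{We}. This gives
the metric up to a positive function. We fix the function by means of the
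determinant, using the formula (\cite{MOP})
$$
c_1(V_k)=-R_k\frac{c_k}{2}\lambda+\sum_i\Delta_k(\mu_i)\,\delta_0
\qquad\text{in $\Pic(\Mo)_\Q$}\quad.
$$
The first term gives the exponent $c_k/2$ in (1). The second shows that,
with this normalization, the exponents in (2) are exactly the
$\Delta_k(\mu_i)$, without a common shift. The normalization may multiply the
$f_i$ by a common unit, which is of no consequence.
\end{construction}

\begin{construction}
\label{abelian}
Let $r=1$. Locally on $\Mo$ a $(2g-2)$-th root of $\omega^d$ identifies
$(\X,\Theta)$ with $\Pic^0$ and its theta class. Let $\Omega$ be the
period matrix. We declare the functions
$$
\vartheta_\nu=\sum_{\ell\in\nu+k\Z^g}
\exp\left(\pi i\,{}^t\ell\,\Omega\,\ell/k+2\pi i\,{}^t\ell z\right),
\qquad \nu\in(P_k)^g\ ,
$$
to be a horizontal orthonormal basis. A change of the root acts on this
basis by a constant unitary matrix. So (1) is the theta transformation
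formula.

Near $\delta_0$ we can take $q=\exp(2\pi i\Omega_{11})$, the other entries
of $\Omega$ being holomorphic. The frame in (2) consists of the
$f_\nu=q^{-\Delta_k(\nu_1)}\vartheta_\nu$, and $f_\nu$ has type $\nu_1$.
\end{construction}

\begin{definition}
For a local section $f=\sum g_if_i$ of $V_k$ near $\delta_0$ we put
$$
w(f)=\min_i\ \bigl(\ord(g_i)-\Delta_k(\mu_i)\bigr)\quad.
$$
Thus $|f|_\epsilon$ is comparable to $|q|^{w(f)}$ near a general point
of $\delta_0$, whereas $\ord(f)=\min_i\ord(g_i)$.
We denote by $N_k(\mu)$ the number of the $f_i$ of type $\mu$, and by
$\tau_k$ the probability measure on $A$ which has mass $N_k(\mu)/R_k$ at
$(\mu+\rho)/(k+h)$.
\end{definition}

\begin{lemma}
\label{distribution}
For $0<t\leq1$ we have
$$
C^{-1}t^e\leq\liminf_{k\to\infty}\tau_k\{|\theta|\leq t\}\leq
\limsup_{k\to\infty}\tau_k\{|\theta|\leq t\}\leq Ct^e\quad.
$$
\end{lemma}

\begin{proof}
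For $r=1$ the $\tau_k$ tend to the uniform measure. Let $r\geq2$, let
$(S_{\mu\nu})$ be the modular matrix of level $k$, and let
$d_\nu=S_{0\nu}/S_{00}\geq1$. The Verlinde formula reads
$$
N_k(\mu)=\sum_\nu|S_{\mu\nu}|^2S_{0\nu}^{2-2g}\ ,\qquad
R_k=\sum_\nu S_{0\nu}^{2-2g}\quad.
$$
The numbers $S_{\mu\nu}/S_{0\mu}$ are the eigenvalues of the non-negative
matrix of fusion with $\nu$, whose Perron--Frobenius eigenvalue is
$d_\nu$. Hence $|S_{\mu\nu}|\leq d_\nu S_{0\mu}$. Put
$Z=\sum_\nu d_\nu^{-2}$. Since $g\geq3$ we get
$$
Z^{-1}S_{0\mu}^2\ \leq\ N_k(\mu)/R_k\ \leq\ Z\,S_{0\mu}^2\quad,
$$
where the left inequality comes from the term $\nu=0$. Furthermore
$$
S_{0\mu}^2=\frac{1}{r(k+r)^{r-1}}\prod_{\beta>0}
4\sin^2\frac{\pi\langle\mu+\rho,\beta\rangle}{k+r}\quad.
$$
In particular $S_{00}^2=O(k^{-e})$. The number $Z/S_{00}^2$ is the Verlinde
number of genus two. It is $O(k^e)$, because the moduli space in genus two has
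dimension $e$. So $Z$ is bounded. It follows that every limit of the $\tau_k$
lies between two constant multiples of the measure
$\prod_{\beta>0}\sin^2(\pi\langle\theta,\beta\rangle)\,d\theta$.
For this measure the ball of radius $t$ has mass comparable to
$t^{r(r-1)+(r-1)}=t^e$.
\end{proof}

\section{A Koecher principle}
\label{koecher}

\begin{lemma}
\label{extension}
Let $\varphi$ be a potential for $t\lambda$ on $\M$. Then $\varphi$ is
locally bounded above near every point of $\Mb$, and so extends to $\Mb$.
If $\kappa\geq0$ is its generic Lelong number along $\delta_0$, then
$t\geq s_0\kappa$.
\end{lemma}

\begin{proof}
Let $M^*$ be the normalized Satake compactification of the coarse space of $\M$.
There is a morphism $\Mb\to M^*$, and a power of $\lambda$ is the
pull-back of a line bundle on $M^*$. Since $g\geq3$, the boundary of
$M^*$ has codimension at least two. On a normal space, a
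plurisubharmonic function defined outside an analytic subset of codimension
at least two extends across that subset (\cite{GR}). Applying this on $M^*$ and
pulling back, we get the first assertion.

By Siu's decomposition of closed positive currents
(cf.\ \cite{De2}), the class $t\lambda-\kappa\delta_0$ is
pseudo-effective. This gives the second assertion.
\end{proof}

\begin{proposition}
\label{vanishing}
Let $s\neq0$ be a holomorphic section of $V_k\tensor\lambda^a$ over $\M$.
Then $s$ is algebraic, its norm is locally bounded on $\Mb$, and
$$
a\geq c_k/2\ ,\qquad \ord(s)\geq w(s)\geq0\quad.
$$
\end{proposition}

\begin{proof}
The section is algebraic by \cite{Se}, since the boundary of $M^*$ has
codimension at least two. Write $s=f\tensor\epsilon^a$. As the metric is
flat, $\log|f|_\epsilon$ is plurisubharmonic. It is a potential for
$(a-c_k/2)\lambda$. Now apply lemma \ref{extension}, and observe that
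$\Delta_k(\mu)\geq0$ for $\mu\in P_k$.
\end{proof}

\section{Multiplication by a theta function}
\label{mult}

For $b\geq0$ and $\theta\in A$ we put
$$
\chi_b(\theta)=\tfrac12\max\{\sqrt{2b}-|\theta|\ ,\ 0\}^2\quad.
$$

\begin{proposition}
\label{upper}
Let $b\geq0$ and let $0\neq s\in J_{k,a}$ satisfy $\ord(s)\geq bk$. Then
$$
\frac ak\ \geq\ s_0\,\liminf_{m\to\infty}\int_A\chi_b\,d\tau_m\quad.
$$
\end{proposition}

The proof will be given after the following local lemma.

\begin{lemma}
\label{product}
Let $b\geq0$ and let $s$ be a local section of $V_k$ with $\ord(s)\geq bk$
and $w(s)\geq0$. Let $f$ be a member of type $\nu$ of the frame of $V_m$.
Put $M=m+h$ and $\theta=(\nu+\rho)/M$. Then
$$
w(sf)-w(f)\ \geq\ \frac{Mk}{M+k}\,\chi_b(\theta)-C\quad.
$$
\end{lemma}

\begin{proof}
We use the identity
$$
\frac{M|\theta|^2}{2}+\frac{k|\xi|^2}{2}-\frac{|M\theta+k\xi|^2}{2(M+k)}
=\frac{Mk}{M+k}\cdot\frac{|\xi-\theta|^2}{2}\quad.
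\eqno(*)
$$
We claim that
$$
w(sf)-w(f)\geq\inf_{\xi\in P\tensor\R}
\left(k\max\Bigl\{b-\frac{|\xi|^2}{2},0\Bigr\}
+\frac{Mk}{M+k}\cdot\frac{|\xi-\theta|^2}{2}\right)-C\ .
\eqno(**)
$$

Let first $r\geq2$. Let $f'$ be a member of type $\mu$ of the frame of
$V_k$, and write $f=\sigma(u)$ and $f'=\sigma(u')$. Under the diagonal
action of the affine algebra, $L_m(\nu)\tensor L_k(\mu)$ is a graded direct
sum of modules $L_{m+k}(\eta_i)$. Let $j_i\geq0$ be the depth of the
highest weight vector of the $i$-th summand. The dual module
decomposes accordingly, and the identity element is the sum of the
identity elements of the summands. The restriction of $u\tensor u'$ to
$L_{m+k}(0)\tensor L_{m+k}(\eta_i)\tensor L_{m+k}(\eta_i^*)$ is a block
$u_i$ of type $\eta_i$. Therefore, as formal power series,
$$
ff'=\sum_iq^{j_i}\sigma(u_i)\quad.
$$
Let $\Lambda$ be the sum of the affine highest weights of the two factors,
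let $\Lambda_i$ be the affine highest weight of the $i$-th summand, and let
$\hat\rho$ be the affine Weyl vector. Both weights are dominant, and
$\Lambda-\Lambda_i$ is a sum of positive roots. This gives the standard
inequality (cf.\ \cite{Kac})
$$
|\Lambda+\hat\rho|^2-|\Lambda_i+\hat\rho|^2
=\langle\Lambda-\Lambda_i\,,\,\Lambda+\Lambda_i+2\hat\rho\rangle\geq0\quad.
$$
Its left hand side is equal to
$2(M+k)\bigl(\Delta_{m+k}(\nu+\mu)-\Delta_{m+k}(\eta_i)+j_i\bigr)$. Hence
$w(ff')\geq-\Delta_{m+k}(\nu+\mu)$.

By assumption, the coefficient of $f'$ in $s$ has order at least
$\max\{bk,\Delta_k(\mu)\}$. It follows that
$$
w(sf)-w(f)\geq\min_{\mu\in P_k}\Bigl(\max\{bk,\Delta_k(\mu)\}
+\Delta_m(\nu)-\Delta_{m+k}(\nu+\mu)\Bigr)\quad.
$$
Put $\xi=\mu/k\in A$. Then
$$
\Delta_k(\mu)\geq\frac{k|\xi|^2}{2}-\frac{rh}{8}\ ,\qquad
\Delta_m(\nu)\geq\frac{M|\theta|^2}{2}-\frac{|\rho|^2}{2}\ ,
$$
and $\Delta_{m+k}(\nu+\mu)\leq|M\theta+k\xi|^2/(2(M+k))$.
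So $(**)$ follows from $(*)$.

Now let $r=1$. For a section
$F=\sum_\ell F_\ell\exp(2\pi i\,{}^t\ell z)$ of level $k$, construction
\ref{abelian} shows that $\ord(F)=\min_\ell\ord(F_\ell)$ and that
$w(F)=\min_\ell w_\ell(F)$. Here
$w_\ell(F)=\ord(F_\ell)-\ell_1^2/(2k)$ depends only on $\ell$ modulo $k$.
The Fourier coefficients of $f$ are supported on a single class modulo $m$,
whose members have first coordinate $\nu+mj$ with $j\in\Z$. Multiplying
the two series and using $(*)$ we obtain
$$
w(sf)-w(f)\geq\inf_{\ell,j}\left(w_\ell(s)+
\frac{mk}{m+k}\cdot\frac{(\ell_1/k-j-\theta)^2}{2}\right)\quad.
$$
Replacing $\ell_1$ by $\ell_1-kj$, we may assume $j=0$. With
$\xi=\ell_1/k$ we have $w_\ell(s)\geq k\max\{b-\xi^2/2,0\}$. This proves
$(**)$ also in this case.

It remains to show that
$\max\{b-|\xi|^2/2,0\}+|\xi-\theta|^2/2\geq\chi_b(\theta)$. Put $x=|\xi|$,
$y=|\theta|$ and $R=\sqrt{2b}$. We may assume $y<R$. If $x\geq R$, then
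$(x-y)^2\geq(R-y)^2$. If $x\leq R$, then
$R^2-x^2+(x-y)^2=R^2-2xy+y^2\geq(R-y)^2$.
\end{proof}

\begin{proof}[Proof of proposition \ref{upper}]
Multiplication by $s$ is a morphism $V_m\to V_{m+k}\tensor\lambda^a$. It
is generically injective, because the fibres of $\pi$ are integral.
The logarithm of the norm of its $R_m$-th exterior power is therefore a
potential $\varphi$ for $t\lambda$, where
$$
t=R_m\bigl(a-(c_{m+k}-c_m)/2\bigr)\leq R_ma\quad.
$$
Let $(f_i)$ be the frame of $V_m$. The horizontal sections
$v_i=q^{-w(f_i)}f_i$ have a constant Gram matrix, so
$\varphi\leq\sum_i\log|sv_i|_\epsilon+O(1)$. The Lelong number of
$\varphi$ along $\delta_0$ is thus at least $\sum_i(w(sf_i)-w(f_i))$.
We have $w(s)\geq0$ by proposition \ref{vanishing}. Lemmas
\ref{extension} and \ref{product} now give
$$
a\ \geq\ s_0\left(\frac{(m+h)k}{m+h+k}\int_A\chi_b\,d\tau_m-C\right)\quad.
$$
Let $m$ tend to infinity. Then apply the resulting inequality to the powers
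$s^j\in J_{jk,ja}$, divide by $jk$, and let $j$ tend to infinity.
\end{proof}

\section{Theta functions of high vanishing order}
\label{exist}

\begin{proposition}
\label{lower}
There is a constant $c>0$ with the following property. For
$0<\alpha\leq1$ and every sufficiently large level $k$, there is a nonzero
$s\in J_{k,\lfloor\alpha k\rfloor}$ with
$\ord(s)\geq c\,\alpha^{2n/(2n+e)}k$.
\end{proposition}

We need two estimates, in both of which the constants must be independent
of $k$. We use the fact that the stacks of stable pointed curves have
finite Galois covers by smooth projective varieties, which are \'etale over
the locus of smooth curves (\cite{Lo1}, \cite{BP}).

\begin{lemma}
\label{many}
We have $\dim J_{k,a}\geq C^{-1}R_ka^n$ for all levels $k$ and all
$a\geq C$.
\end{lemma}

\begin{proof}
Let $Y\to\Mb$ be such a cover, with group $\Gamma$. Let $Y_0$ be the
preimage of $\M$ and let $y\in Y_0$ be a general point. Since $\lambda$ is
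big, there is an integer $a_0$ and a section $\eta$ of
$\lambda^{a_0}\tensor K_Y^{-1}$ which has no zero in $\Gamma y$. For the same
reason there are a number $\kappa>0$ and a potential $\varphi$ for
$\lambda$ on $Y$ with two properties: its current dominates a K\"ahler form, and
$\varphi=\kappa\log|z|+O(1)$ in local coordinates $z$ at each point of
$\Gamma y$. These data do not depend on $k$ or $a$.

Let $t=a-a_0-c_k/2$, which is positive for $a\geq C$ because $c_k\leq e$.
We give $V_k\tensor\lambda^{a-a_0}$ the singular metric
$|f\tensor\epsilon^{a-a_0}|=|f|_\epsilon\exp(-t\varphi)$ over $Y_0$.
Locally this is a flat metric with a strictly plurisubharmonic scalar
weight. So the $L^2$ estimates of H\"ormander and Demailly (\cite{De1})
apply on an affine open subset of $Y_0$ which contains $\Gamma y$.
The multiplier ideal of $t\varphi$ at a point of $\Gamma y$ is the
$(\lfloor\kappa t\rfloor-n+1)$-st power of the maximal ideal. Hence
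arbitrary jets of order $\lfloor\kappa t\rfloor-n$ at the points of
$\Gamma y$ are induced by a square integrable holomorphic section of
$K_Y\tensor V_k\tensor\lambda^{a-a_0}$. Being locally square integrable,
this section extends to $Y_0$.

We prescribe an arbitrary jet at $y$ and the zero jet at the other points
of $\Gamma y$, multiply by $\eta$ and sum over $\Gamma$. By proposition
\ref{vanishing} the result lies in $J_{k,a}$. Therefore
$\dim J_{k,a}\geq R_k\binom{\lfloor\kappa t\rfloor}{n}$.
\end{proof}

\begin{lemma}
\label{few}
Let $J^j\subseteq J_{k,a}$ be the subspace where $\ord\geq j$. For all
levels $k$ and all integers $a\geq1$ and $j\geq0$ we have
$$
\dim J^j/J^{j+1}\ \leq\ C\,(a+j)^{n-1}
\sum_{\Delta_k(\mu)\leq j}N_k(\mu)\quad.
$$
\end{lemma}

\begin{proof}
Consider the clutching morphism $\Mb_{g-1,2}\to\Mb$, whose conormal
bundle is $\psi_1+\psi_2$. Near an arbitrary point of $\Mb_{g-1,2}$, it is
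the inclusion of the branch $q_1=0$ into a polydisc in which the boundary
has the equation $q_1\cdots q_l=0$. Choose a generator $\epsilon$ of
$\lambda$, and let $H$ be the hermitian space of multivalued horizontal
sections of $V_k$ on the complement of the boundary. The local monodromy
group is abelian and acts unitarily on $H$.

For $x\in\R$ let $H^{\geq x}\subseteq H$ consist of the sections which are
$O(|q_1|^x)$ in a holomorphic frame of $V_k$, near those points of the branch
where $q_2\cdots q_l\neq0$. By \ref{known}(2) this condition is locally
constant along the branch, and $H^{\geq x}$ is spanned by the
$q^{\Delta_k(\mu_i)}f_i$ with $\Delta_k(\mu_i)\geq x$, up to a common unit.
In particular the filtration is invariant under the monodromy. Let $H^x$ be
the orthogonal complement of $H^{>x}$ in $H^{\geq x}$. Its dimension is
$\sum_{\Delta_k(\mu)=x}N_k(\mu)$.

Choose an orthonormal basis of $H$ consisting of simultaneous eigenvectors
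$v_i\in H^{x_i}$ of the monodromy. Then the $q_1^{-x_i}v_i$ form a
holomorphic frame of $V_k$ near a general point of the branch.

Let $s\in J^j$ and write $s=\sum g_iv_i\tensor\epsilon^a$. The $g_i$ are
bounded by proposition \ref{vanishing}, and they are eigenfunctions of the
monodromy. So each $g_i$ is a holomorphic function on the polydisc times a
monomial in $q_1,\dots,q_l$ with non-negative real exponents. Put
$$
u_i=(q_1^{x_i-j}g_i)|_{q_1=0}\quad.
$$
These multivalued functions on the branch are locally bounded, also near
$q_2\cdots q_l=0$. We have $u_i=0$ if $x_i>j$, and $s\in J^{j+1}$ if and
only if all $u_i$ vanish.

For $0\leq x\leq j$ the function
$\varphi_x=\frac12\log\sum_{x_i=x}|u_i|^2$ is plurisubharmonic on the
branch and does not depend on the choice of the $v_i$. If $\epsilon$ and
$q_1$ are multiplied by units $u$ and $u'$, it changes by
$-(a-c_k/2)\log|u|-(j-x)\log|u'|$. Since $\Mb_{g-1,2}$ is connected,
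$\varphi_x$ is therefore either identically $-\infty$ or a potential for
$$
(a-c_k/2)\lambda+(j-x)(\psi_1+\psi_2)
$$
on the whole of $\Mb_{g-1,2}$. On a smooth projective cover, the mass of the
associated current with respect to a fixed K\"ahler form is linear in the class.
So it is at most $C(a+j)$. By Lelong's inequality (cf.\ \cite{De2}) a bound of the
same form holds for the Lelong number of $\varphi_x$ at a fixed point
$p\in\M_{g-1,2}$.

Consequently, if the $u_i$ with $x_i\leq j$ vanish at $p$ to an order
greater than $C(a+j)$, then $s\in J^{j+1}$. As $\Mb_{g-1,2}$ has dimension
$n-1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of proposition \ref{lower}]
Put $y=\alpha^{2n/(2n+e)}$, so that $\alpha\leq y\leq1$. Let $b=cy$ with
$0<c\leq\frac13$, and let $a=\lfloor\alpha k\rfloor$ and
$\beta=\lceil bk\rceil$. We have $J^0=J_{k,a}$ by proposition
\ref{vanishing}.

If $k$ is large and $\Delta_k(\mu)\leq\beta$, then
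$|\mu+\rho|/(k+h)\leq\sqrt{3b}$. By lemmas \ref{few} and
\ref{distribution} we therefore have, for large $k$,
$$
\dim J^0/J^\beta\ \leq\ CR_kk^n\,b^{1+e/2}(\alpha+b)^{n-1}
\ \leq\ 2^{n-1}cC\,R_kk^n\,y^{n+e/2}\quad.
$$
Now $y^{n+e/2}=\alpha^n$. If $c$ is small enough, independently of
$\alpha$, the right hand side is smaller than the bound of lemma
\ref{many} for $\dim J^0$. Hence $J^\beta\neq0$.
\end{proof}

\section{The effective cones}
\label{cones}

\begin{proof}[Proof of theorem \ref{order}]
The bundles which are not stable form a closed substack of codimension at
least two in $\X$. So we may work on $\X$ instead of the coarse space.
The class $k\Theta+a\lambda-\beta\delta_0$, with $k$ a level, has a nonzero section
if and only if $J_{k,a}$ contains a nonzero element of order at least $\beta$.
Note also that $\lambda$ and $\delta_0$ lie in the effective cone.

Part (1) now follows from propositions \ref{vanishing} and \ref{lower}.
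For $\varepsilon>0$ the class $(s_0+\varepsilon)\lambda-\delta_0$ is big
on $\Mb$. Adding multiples of it to $\Theta+\varepsilon\lambda$ and
letting $\varepsilon$ tend to zero, we get $b(\alpha)\geq\alpha/s_0$.
Since $|\theta|^2\leq r/4$ on $A$, we have
$\chi_b\geq(\sqrt b-\sqrt{r/8})^2$ for $b\geq r/8$. So proposition
\ref{upper} gives the upper bound in (2).

The lower bound in (3) is proposition \ref{lower}. For the upper bound,
observe that $\chi_b(\theta)\geq b/4$ when $|\theta|\leq\sqrt{b/2}$. By
proposition \ref{upper} and lemma \ref{distribution}, every $b$ with
$0<b<b(\alpha)$ satisfies
$$
\alpha\ \geq\ C^{-1}\,b\,\min\{1,b^{e/2}\}\quad.
$$
For $\alpha\leq1$ this implies $b\leq C\alpha^{2/(2+e)}$.
\end{proof}

The case of varying determinant is reduced to rank one by the following lemma.

\begin{lemma}
\label{retraction}
Let $r\geq2$ and let $\X$ be the relative Picard scheme of degree $d$ over
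$\Mo$. There is a linear map $\Cl(U^\circ(r,d))_\Q\to\Pic(\X)_\Q$ which
maps the effective cone onto the effective cone.
\end{lemma}

\begin{proof}
We may discard closed subsets of codimension at least two throughout.
Choose a finite cover $B\to\X$ by a smooth variety over which the
universal curve has a section in its smooth locus. Then there is a
Poincar\'e bundle $L$ over $B$. For large $j$ the extensions
$$
0\to(\omega^{-j})^{\oplus(r-1)}\to E\to L\tensor\omega^{j(r-1)}\to0
$$
are parametrized by a vector bundle $W$ on $B$, say of rank $N$. Every
stable bundle of rank $r$ and degree $d$ on a smooth curve is such an extension.

Trivialize $W$ over an open subset $B'\subseteq B$ which contains the
generic points of all divisors above $\delta_0$. This gives a family of
bundles over $B'\times\Aa^N$. Extend it to a reflexive sheaf on the curve
over $B\times\Aa^N$. Over the local ring of each remaining divisor the curve is
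a regular surface, so the extension is locally free there. Its determinant differs
from $L$ by a line bundle on the base. Outside codimension two we have
thus obtained a dominant morphism $\Phi$ from $B\times\Aa^N$ to the stack of
all bundles of rank $r$ and degree $d$ over $\Mo$, and $\Phi$ is compatible
with the maps to $\X$.

That stack is smooth and its non-stable locus has codimension at least
two. So divisors on $U^\circ(r,d)$ extend to it and can be pulled back by
$\Phi$. We compose $\Phi^*$ with the isomorphism
$\Cl(B\times\Aa^N)\cong\Cl(B)$ and with push-forward to $\X$, and divide by
the degree of $B\to\X$. The isomorphism is restriction to a general
point of $\Aa^N$, so each step preserves effectivity. The composite is a
left inverse of $\det^*$, which also preserves effectivity.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
We show first that the closure of the effective cone of $\X$ in
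$\Pic(\X)_\R$ is not polyhedral, for $\X$ as in section \ref{notation}.
Let $S$ be the set of pairs $(\alpha,b)$ such that
$\Theta+\alpha\lambda-b\delta_0$ lies in this closure. By theorem
\ref{order} we have $S=\{\alpha\geq0,\ b\leq b(\alpha)\}$, where the concave
function $b$ is extended continuously by $b(0)=0$. If $S$ were a
polyhedron, then $b$ would be linear near zero. This contradicts the lower
bound in \ref{order}(3), since $2n/(2n+e)<1$.

Now let $X$ be a compactification. Its class group is finitely generated
(\cite{AC}, \cite{DN}, \cite{Ko}, \cite{Fr}). Hence $\Pic^0(X)=0$, and
numerical equivalence on $X$ coincides with $\Q$-linear equivalence.
Consider the restriction of divisors to $U^\circ(r,d)$ or to $SU^\circ(r)$.
In the case of $U^\circ(r,d)$ with $r\geq2$, compose it with the map of lemma
\ref{retraction}. In all cases we get a linear map from $N^1(X)$ onto one of
the spaces $\Pic(\X)_\R$, which maps $\Eff(X)$ onto $\Eff(\X)$.

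If the closure of $\Eff(X)$ were polyhedral, its image would be a closed
polyhedral cone in which $\Eff(\X)$ is dense. We have just seen that this is
impossible. Finally, the effective cone of a Mori dream space is
polyhedral (\cite{HK}).
\end{proof}

\end{document}
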